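\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\Om}{\Omega}
\newcommand{\eps}{\varepsilon}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cG}{\mathcal G}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cL}{\mathcal L}
\newcommand{\cR}{\mathcal R}
\newcommand{\cT}{\mathcal T}
\DeclareMathOperator{\dive}{div}
\DeclareMathOperator{\sign}{sign}

\begin{document}

\title[Controllability with a superlinear Hamiltonian]{Small-time global controllability of\\ viscous Hamilton--Jacobi equations\\ with slightly superlinear Hamiltonian}
\author{Claude}
\date{Autonomous unpublished manuscript}

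\begin{abstract}
We consider the equation $u_t-\Delta u+H(\nabla u)=v\mathbf 1_\omega$ in a bounded domain of $\R^N$, with a control acting in an arbitrary open subset. For $H(\xi)=|\xi|\log^\alpha(e+|\xi|)$, every initial state is known to be controllable in every time if $\alpha<\frac12$, and this is false if $\alpha>1$. We prove that the threshold is $\alpha=1$: for all $\alpha<1$, approximate controllability in the uniform norm and exact controllability to trajectories hold in every time and in every dimension. The result covers all isotropic Hamiltonians whose Lipschitz constant grows more slowly than a logarithm. The control is built from large radial impulses, which act so quickly that the rest of the solution has no time to move.
\end{abstract}

\maketitle

\section{Introduction and main results}

Since the null controllability of the heat equation was established in \cite{LR} and \cite{FI}, much work has been devoted to deciding which superlinear perturbations preserve this property for large data. When the perturbation depends on the gradient, the basic example is the viscous Hamilton--Jacobi equation
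\begin{equation}\label{eq}
\begin{cases}
u_t-\Delta u+H(\nabla u)=v\mathbf 1_\omega & \text{in }\Om\times(0,T),\\
u=0 & \text{on }\partial\Om\times(0,T),\\
u(0)=u_0 & \text{in }\Om,
\end{cases}
\end{equation}
where $\Om\subset\R^N$, $N\ge1$, is a bounded connected open set with smooth boundary, $\omega\subset\Om$ is a nonempty open set and $v$ is the control. The transition takes place in the scale
\begin{equation}\label{model}
H(\xi)=\beta\,|\xi|\log^\alpha(e+|\xi|),\qquad \beta\neq0,\quad\alpha\ge0 .
\end{equation}
Doubova, Fern\'andez-Cara, Gonz\'alez-Burgos and Zuazua \cite{DFGZ} proved that \eqref{eq} is null and approximately controllable in every time if $\alpha<\frac12$. In the opposite direction, Porretta and Zuazua \cite{PZ} showed that Hamiltonians of faster growth impose a \emph{waiting time}: large data cannot be driven to zero quickly, whatever the size of the control. This obstruction is present as soon as $\alpha>1$ (see Remark \ref{sharp}). To our knowledge, the range $\frac12\le\alpha\le1$ has remained open.

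The exponent $\frac12$ comes from Carleman inequalities. For a linear equation with a drift of size $K$ they give a control of size $\exp(CK^2)$, and a state of size $M$ produces a drift of size $K=\log^\alpha M$. A similar gap was left in \cite{FZ} for the reaction term $\beta u\log^p(2+|u|)$, with $\frac32\le p\le2$. It has just been filled by Le Balc'h \cite{LB} for $p<2$ and by Chorfi, Et-Tahri and Maniar \cite{CEM} for $p=2$. These authors replace the logarithm by a prescribed weight, which turns the reaction term into a regular linear potential plus a small remainder. The same operation on \eqref{model} leaves a large multiple of $|\nabla u|$, which is still nonlinear.

Here we show that there is no waiting time for any $\alpha<1$. We assume that $H:\R^N\to\R$ is locally Lipschitz and that
\begin{equation}\label{H}
H(0)=0,\qquad \lim_{M\to\infty}\frac{\Lambda(M)}{\log M}=0,
\end{equation}
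where $\Lambda(M)$ is the Lipschitz constant of $H$ on $\{|\xi|\le M\}$. We denote by $X$ the space of continuous functions on $\overline\Om$ which vanish on $\partial\Om$.

\begin{theorem}\label{main}
Assume \eqref{H} and at least one of the following:
\begin{itemize}
\item[(i)] $H$ is isotropic, that is, $H(\xi)=h(|\xi|)$;
\item[(ii)] $\Om\setminus\omega$ is a compact subset of $\Om$.
\end{itemize}
Let $T>0$ and $u_0,\bar u_0\in X$, and let $\bar u$ be the solution of \eqref{eq} with datum $\bar u_0$ and no control. Then there exists $v\in L^\infty(\omega\times(0,T))$ such that the solution of \eqref{eq} satisfies
$$
u(T)=\bar u(T).
$$
In particular, every $u_0\in X$ can be driven to zero in every time $T>0$.
\end{theorem}

Case (i) contains \eqref{model} for every $\alpha<1$ and every $\beta$, with no restriction on $N$, $\Om$ or $\omega$. No sign or convexity of $H$ is required. Theorem \ref{main} is obtained by adding a local argument to the next result, which carries the whole difficulty.

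\begin{theorem}\label{approx}
Under the assumptions of Theorem \ref{main}, for every $T>0$, $\eps>0$ and $u_0,u_1\in X$ there exists $v\in L^\infty(\omega\times(0,T))$ such that the solution of \eqref{eq} satisfies
$$
\|u(T)-u_1\|_{L^\infty(\Om)}<\eps .
$$
\end{theorem}

The proof of Theorem \ref{approx} uses no Carleman inequality, and has three parts. First, we show that a radial impulse of size $e^{C/\delta}$, supported in a small ball, can generate in time $\delta$ any radial profile in a larger ball, up to a small error, while remaining small outside that ball. This rests on a one-dimensional estimate which tolerates drifts of order $1/\delta$ (Sections \ref{sec1d} and \ref{secrad}). Second, when such an impulse is added to a given smooth state, radial or not, that state is transported with speed at most of order $\Lambda(e^{C/\delta})$ during a time $\delta$. Assumption \eqref{H} says precisely that the resulting displacement tends to zero with $\delta$. Hence radial profiles with different centres can be added one after the other, as if the equation were linear. Third, sums of such profiles are dense among the functions supported in the larger ball. That ball can then serve as a new control region, and in this way we reach all of $\Om$ (Section \ref{secglob}).

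Several ingredients have a history. We follow nodal domains backwards in time as in Sturm's theory (see \cite{Ma}), we use the determinants of Karlin and McGregor \cite{KM}, and we play a cost $e^{Cn}$ against a dissipation $e^{-cn^2\delta}$ as in \cite{LR}. Nodal intervals and the maximum principle for determinants were recently used by L\"u and Wang \cite{LW} to control the one-dimensional cubic heat equation; we need quantitative versions, uniform in the drift. The passage from linear to nonlinear equations by duality and a fixed point follows \cite{FPZ}, \cite{FZ}, \cite{DFGZ}. Enlarging step by step the set of directions available in small time is the saturation method of Agrachev and Sarychev \cite{AS} (see \cite{Ne} for parabolic equations). In those works the new directions are produced by the nonlinearity, whereas here they are produced by the diffusion.

Two limitations should be stated. The endpoint $\alpha=1$ is not decided by our method (see Remark \ref{endpoint}). Moreover, below the growth $\log^{1/2}$, the results of \cite{DFGZ} also allow dependence on $u$ and need neither (i) nor (ii), so they are not contained in ours.

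\section{Notation}

We write $B_r(z)$ for the open ball, $B_r=B_r(0)$, and $\|\cdot\|_q$ for the $L^q$ norm. The space $X$ carries the norm $\|\cdot\|_\infty$. A radial function is identified with its profile, a function of $r=|x|$; if $N=1$, radial means even.

By a solution of \eqref{eq} we mean a function which is continuous on $\overline\Om\times[0,T]$, belongs to $W^{2,1}_q(\Om\times(\tau,T))$ for all $\tau>0$ and $q<\infty$, and satisfies the equation almost everywhere. We recall some standard facts (see \cite{LSU} for the linear theory). Since $\Lambda(M)\le C(1+M^{1/2})$, Duhamel's formula and a contraction argument in the norm $\sup_t(\|u\|_\infty+t^{1/2}\|\nabla u\|_\infty)$ give a local solution for $u_0\in X$ and $v\in L^\infty$, on an interval which depends only on $\|u_0\|_\infty+\|v\|_\infty$. The comparison principle holds for continuous sub- and supersolutions which are locally in $W^{2,1}_q$ for all $q<\infty$, because their difference satisfies a linear inequality with locally bounded drift. Thus the solution is unique and global, and two solutions with the same control satisfy
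\begin{equation}\label{contr}
\|u(t)-\tilde u(t)\|_\infty\le\|u(0)-\tilde u(0)\|_\infty .
\end{equation}
We write $S_tu_0$ for the solution with $v=0$. By the $L^q$ and Schauder estimates, for $t>0$ the map $S_t$ sends bounded subsets of $X$ to relatively compact subsets of $C^2(\overline\Om)$. Together with \eqref{contr}, this shows that
\begin{equation}\label{smooth}
S_t:X\to C^2(\overline\Om)\quad\text{is continuous for every }t>0 .
\end{equation}

We use two classical theorems. The minimax theorem \cite{Fan} states that $\min_{\cC}\sup_{\cT}\cJ=\sup_{\cT}\min_{\cC}\cJ$ if $\cC$ is compact and convex, $\cT$ is convex, and $\cJ$ is affine in each variable and continuous in the first. The Kakutani--Glicksberg theorem \cite{Gl} states that a set-valued map of a nonempty compact convex subset of a locally convex space into itself has a fixed point, provided its values are nonempty and convex and its graph is closed.

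\section{Propagation of smallness in one variable}\label{sec1d}

In this section we fix $0<\rho<r_0<R$ and set
\begin{equation}\label{kappa}
r_1=\frac{r_0+R}2,\qquad \kappa=\min\Big\{1,\frac{R-r_0}4\Big\}.
\end{equation}
Given $\delta\in(0,\frac12]$ and $b\in C_c^\infty((0,\infty)\times(0,\delta))$ with $|b|\le\kappa/\delta$, we consider the operator
$$
\cL w=w_s-w_{rr}+\Big(\frac{N-1}r-b(r,s)\Big)w_r .
$$
It governs the mass of radial solutions of the Fokker--Planck equation. Indeed, if $\varphi$ is smooth, radial and satisfies
\begin{equation}\label{FP}
\varphi_s-\Delta\varphi-\dive\Big(b(|x|,s)\frac x{|x|}\,\varphi\Big)=0
\end{equation}
in a ball centred at the origin, then by the divergence theorem $w(r,s)=\int_{B_r}\varphi(x,s)\,dx$ satisfies $\cL w=0$ for $r$ less than the radius of that ball, and $w(0,s)=0$. The weak maximum principle holds for $\cL$ in spite of the singular coefficient, since $w_r$ vanishes at an interior extremum.

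Let $\cR=[0,r_1]\times[0,\delta]$. By a \emph{solution in $\cR$} we mean a continuous function on $\cR$ which vanishes for $r=0$, and which is smooth and satisfies $\cL w=0$ for $r>0$.

We begin by constructing a solution which oscillates many times in $(0,\rho)$ at the final time, with an amplitude that is not too small. For a positive integer $n$, put
$$
d=\frac\rho{8n},\qquad p_j=\frac\rho2+(4j-2)d,\qquad I_j=\Big[p_j-\frac d2,\,p_j+\frac d2\Big],\qquad j=1,\dots,n .
$$
The $I_j$ are disjoint subintervals of $(\frac\rho2,\rho)$.

\begin{lemma}\label{osc}
There exists $C_1=C_1(N,\rho,R)>0$ with the following property. Let $n>1/\delta$ and let $x_j\in I_j$, $j=1,\dots,n$. Then there exist a solution $\Phi$ in $\cR$ with $|\Phi|\le1$, and a set $J$ of at least $n/2$ indices, such that the numbers $\Phi(x_j,\delta)$, $j\in J$, alternate in sign and satisfy $|\Phi(x_j,\delta)|\ge e^{-C_1n}$.
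\end{lemma}

\begin{proof}
{\bf Step 1.} Let $s_1=\delta-1/n>0$. Choose smooth functions $0\le\psi_i\le1$, compactly supported in $\{|r-p_i-R|<2d\}$ and equal to $1$ on $\{|r-p_i-R|\le d\}$. Their supports are disjoint and lie in $(R,\infty)$. Solve \eqref{FP} in $\R^N\times(s_1,\delta]$ with the datum $\psi_i'(|x|)/(|\partial B_1|\,|x|^{N-1})$, which has zero integral, and let $\Phi_i$ be the corresponding mass function. Then $\cL\Phi_i=0$, $\Phi_i(\cdot,s_1)=\psi_i$, and $\Phi_i$ vanishes at $r=0$ and, uniformly in $s$, as $r\to\infty$. By the maximum principle,
\begin{equation}\label{stoch}
\Phi_i\ge0,\qquad \sum_{i=1}^n\Phi_i\le1 .
\end{equation}
Since $\psi_i=0$ on $[0,R]$, the extension of $\Phi_i$ by zero for $s<s_1$ is a weak solution, hence a smooth one, for $0<r<R$. It is therefore a solution in $\cR$.

On $W=\{y\in\R^n: 0<y_1<\dots<y_n\}$ and for $s_1\le s\le\delta$, define
$$
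D(y,s)=\det\big(\Phi_i(y_j,s)\big)_{i,j=1}^n .
$$
Differentiating column by column, we find
$$
\cL_nD:=D_s-\Delta_yD+\sum_{j=1}^n\Big(\frac{N-1}{y_j}-b(y_j,s)\Big)D_{y_j}=0 .
$$
Moreover $D$ vanishes on $\partial W$ and as $y_n\to\infty$. By the ordering of the supports, $D(y,s_1)=\prod_j\psi_j(y_j)\ge0$. The maximum principle yields $D\ge0$.

{\bf Step 2.} We now bound $D$ from below. Set
$$
\theta_j(r,s)=\frac{r-p_j-R+Rn(s-s_1)}d,\qquad \chi_j=e^{-\lambda(s-s_1)}(1-\theta_j^2)^2 .
$$
For $s_1\le s\le\delta$, the strips $\{|\theta_j|\le1\}$ are disjoint, ordered and contained in $\{r>\rho/2\}$. Since $|b|\le1/\delta\le n$, in these strips we have
$$
d\Big(Rn+\Big|\frac{N-1}r-b\Big|\Big)\le V:=\frac{\rho(R+1)}8+\frac N4 .
$$
Take $\lambda=(3+V)^2/(2d^2)$. With $q=1-\theta_j^2$, in the $j$-th strip we get
$$
d^2e^{\lambda(s-s_1)}\cL\chi_j\le-\lambda d^2q^2+(12+4V)q-8=-\frac12\big((3+V)q-4\big)^2\le0 .
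$$
Hence $\prod_j\chi_j(y_j,s)$ is a subsolution of $\cL_n$ in the region where $|\theta_j(y_j,s)|\le1$ for all $j$. It vanishes on the lateral boundary of this region, where $D\ge0$, and at $s=s_1$ it is at most $1=D$. By comparison, and since $|\theta_j(x_j,\delta)|\le\frac12$, the matrix $\mathsf M=(\Phi_i(x_j,\delta))_{i,j}$ satisfies
\begin{equation}\label{det}
\det\mathsf M\ge\eta^n,\qquad \eta:=\frac12e^{-\lambda/n}=\frac12\exp\Big(-\frac{32(3+V)^2}{\rho^2}\,n\Big).
\end{equation}

{\bf Step 3.} We extract a large submatrix with a controlled inverse, by a weighted form of the maximal volume principle (see \cite{GT}). Among all square submatrices $\mathsf M'$ of $\mathsf M$, of any order $0\le k\le n$, choose one which maximizes $\eta^{-2k}|\det\mathsf M'|$; the empty determinant is $1$. By \eqref{stoch} and Hadamard's inequality, all minors of $\mathsf M$ have modulus at most $1$. Thus \eqref{det} gives
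$$
\eta^{-2k}\ge\eta^{-2k}|\det\mathsf M'|\ge\eta^{-n},
$$
so that $k\ge n/2$ and $\mathsf M'$ is invertible. By maximality, the minors of order $k-1$ have modulus at most $\eta^{-2}|\det\mathsf M'|$. By Cramer's rule, the entries of $(\mathsf M')^{-1}$ have modulus at most $\eta^{-2}$.

Let $I$ and $J$ be the sets of rows and columns of $\mathsf M'$. We can then find coefficients $|c_i|\le1$ such that $\Phi=\sum_{i\in I}c_i\Phi_i$ takes alternately the values $\pm\eta^2/n$ at the points $(x_j,\delta)$, $j\in J$. By \eqref{stoch} we have $|\Phi|\le1$, and $\eta^2/n\ge e^{-C_1n}$ for a suitable $C_1(N,\rho,R)$.
\end{proof}

The second lemma goes in the opposite direction: oscillations which have existed since the initial time must be very small. We need the following form of the maximum principle.

\medskip
\noindent(MP) \emph{Let $w$ be continuous on $\cR$, and smooth with $\cL w\le0$ for $r>0$. Let $G$ be a connected component of $\{w>\ell\}\subset\cR$. Then $(w-\ell)\mathbf 1_G$ is continuous, and its maximum over any rectangle $[0,r_1]\times[s_0,\delta]$ is attained on the bottom or on a lateral side.}
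\medskip

Indeed, $w=\ell$ on the relative boundary of $G$. If the second assertion failed, then for small $\gamma>0$ the function $(w-\ell)\mathbf 1_G-\gamma s$ would have its maximum at a point of $G$ outside those three sides, and there $\cL w\ge\gamma$. Note that $G$ is relatively open in $\cR$, hence path connected. We also use that two paths in $\cR$ must meet if their endpoints interlace on $\partial\cR$.

\begin{lemma}\label{nodal}
Let $Z$ be a solution in $\cR$ with $|Z|\le2$, let $\mu>0$, and let $0<a_1<a_1'<a_2<\dots<a_m<a_m'<r_1$ be such that
$$
Z(a_j,\delta)\le-2\mu,\qquad Z(a_j',\delta)>0,\qquad j=1,\dots,m .
$$
Assume that $(a_m',\delta)$ is joined to the bottom side of $\cR$ by a path in $\{Z>0\}$. Then
$$
\mu^2\le\frac{8R^2}\delta\exp\Big(\frac1\delta-\frac{\delta m^2}{2R^2}\Big).
$$
\end{lemma}

\begin{proof}
Let $G_j$ be the component of $\{Z<-\mu\}$ containing $(a_j,\delta)$. It stays away from the left side, where $Z=0$. It does not meet the right side, since a path from $(a_j,\delta)$ to that side would cross the path given in the statement. By (MP), each point $(a_i',\delta)$ is joined within $\{Z>0\}$ to the bottom or to the right side. Such a path meets every path from $(a_i,\delta)$ to $(a_j,\delta)$, $j>i$. Hence $G_1,\dots,G_m$ are pairwise disjoint.

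The functions $w_j=(-Z-\mu)\mathbf 1_{G_j}$ are Lipschitz, vanish on both lateral sides and satisfy $0\le w_j\le2$. Let $\ell_j(s)$ be the measure of $\{r:w_j(r,s)>0\}$. Since $\sum_j\ell_j(s)\le R$, we can fix $j$ such that $\int_0^{\delta/2}\ell_j\,ds\le R\delta/(2m)$. Write $w=w_j$ and $\ell=\ell_j$. By (MP) we have $\max_rw(r,s)\ge\mu$ for every $s$. Since $\max_r w^2\le\ell(s)\int w_r^2\,dr$, it follows that
\begin{equation}\label{poinc}
\int w_r^2\,dr\ge\frac1{\ell(s)^2}\int w^2\,dr,\qquad \int w_r^2\,dr\ge\frac{\mu^2}R .
\end{equation}
Multiplying $\cL Z=0$ by $-w$ and integrating over $(0,r_1)$, we obtain for almost every $s$
\begin{align*}
\frac12\frac d{ds}\int w^2\,dr+\int w_r^2\,dr+\frac{N-1}2\int\frac{w^2}{r^2}\,dr&=\int b\,w\,w_r\,dr\\
&\le\frac12\int w_r^2\,dr+\frac1{2\delta^2}\int w^2\,dr .
\end{align*}
Therefore $E(s)=e^{-s/\delta^2}\int w^2\,dr$ satisfies $E'\le-e^{-s/\delta^2}\int w_r^2\,dr$. On $(0,\delta/2)$ we use the first inequality in \eqref{poinc}, followed by Jensen's inequality:
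$$
E(\delta/2)\le4R\exp\Big(-\int_0^{\delta/2}\frac{ds}{\ell(s)^2}\Big)\le4R\exp\Big(-\frac{\delta m^2}{2R^2}\Big).
$$
On $(\delta/2,\delta)$ the second inequality gives $E(\delta/2)\ge\delta\mu^2e^{-1/\delta}/(2R)$. The conclusion follows.
\end{proof}

Playing the two lemmas against each other, we obtain the estimate on which the rest of the paper depends.

\begin{theorem}\label{small}
There exists $C_0=C_0(N,\rho,R)$ such that, for every $\eps\in(0,1)$, the following holds if $\delta\le\delta_0(N,\rho,r_0,R,\eps)$ and $|b|\le\kappa/\delta$. If $\Psi$ is a solution in $\cR$ with
$$
|\Psi|\le1,\qquad \int_0^\rho|\Psi(r,\delta)|\,dr\le e^{-C_0/\delta},
$$
then $|\Psi(r,\delta)|\le\eps$ for every $r\in[\rho,r_0]$.
\end{theorem}

\begin{proof}
Set $M_0=32R^2(2C_1+2)+2$ and $C_0=2M_0(C_1+1)$. Let $n$ be a multiple of $4$ with $M_0/\delta\le n\le2M_0/\delta$. Since $|I_j|=d$, for small $\delta$ there are points $x_j\in I_j$ with
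$$
|\Psi(x_j,\delta)|\le\frac{8n}\rho\,e^{-(C_1+1)n}\le\frac\eps8\,e^{-C_1n}.
$$
Let $\Phi$ and $J$ be given by Lemma \ref{osc}, and put
$$
Z=\Psi+\frac\eps4\,\Phi,\qquad \mu=\frac\eps{16}\,e^{-C_1n}.
$$
The values $Z(x_j,\delta)$, $j\in J$, alternate in sign and have modulus at least $2\mu$. At least $m=n/4$ of them are negative.

Suppose that $\Psi(r_*,\delta)>\eps$ for some $r_*\in[\rho,r_0]$; the other sign is treated by considering $-\Psi$. The function
$$
\zeta(r,s)=\exp\Big(\frac{r-r_1}{\sqrt\delta}+\frac s\delta+\frac{\kappa s}{\delta^{3/2}}\Big)
$$
satisfies $\cL\zeta\ge0$ and $\zeta(r_1,s)\ge1$. As $r_1-r_0\ge2\kappa$, we also have $\zeta(r_*,\delta)\le\exp(1-\kappa/\sqrt\delta)\le\eps/2$ for small $\delta$. Thus the set $\{\Psi-\zeta>\eps/2\}$ contains $(r_*,\delta)$ and misses both lateral sides of $\cR$. By (MP), it contains a path from $(r_*,\delta)$ to the bottom side. Along this path $Z>\eps/4$.

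We apply Lemma \ref{nodal}, taking for $a_1,\dots,a_m$ the first $m$ points $x_j$, $j\in J$, at which $Z(\cdot,\delta)$ is negative, for $a'_1,\dots,a'_{m-1}$ the points $x_j$, $j\in J$, lying between them, and $a_m'=r_*$. Since $1/\delta\le n$ and $\delta m^2\ge M_0n/16$, we get
$$
\frac{\eps^2}{256}\,e^{-2C_1n}\le8R^2n\exp\Big(n-\frac{M_0n}{32R^2}\Big)\le8R^2n\,e^{-(2C_1+1)n}.
$$
This is false for large $n$, that is, for small $\delta$.
\end{proof}

\section{Radial solutions with a prescribed final profile}\label{secrad}

Let $0<\rho<R$ and let $g\in C_c^\infty(B_R)$ be radial. We fix $r_0\in(\rho,R)$ such that $g$ is supported in $B_{r_0}$, and take $\kappa$ and $C_0$ from Section \ref{sec1d}. We look for a solution which starts from a datum vanishing outside $B_\rho$ and is close to $g$ on
$$
\Gamma=\big(\R^N\times\{\delta\}\big)\cup\big(\{|x|\ge R\}\times[0,\delta]\big).
$$
Such a solution has approximately the profile $g$ at time $\delta$, and is small outside $B_R$ at all earlier times. The datum will be chosen in
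$$
\cC=\big\{c\ \text{radial and Lipschitz}:\ c=0\text{ in }\R^N\setminus B_\rho,\ \ \|\nabla c\|_\infty\le A\big\},
$$
where $A=e^{(C_0+1)/\delta}$. This set is convex, and compact for uniform convergence.

We treat the linear equation first. Let $b\in L^\infty((0,\infty)\times(0,\delta))$ with $|b|\le1/\delta$, and let $c$ be radial, Lipschitz and compactly supported. We denote by $Y=P_bc$ the unique solution, bounded together with its gradient, of
$$
Y_t-\Delta Y+b(|x|,t)\,Y_r=0\quad\text{in }\R^N\times(0,\delta),\qquad Y(0)=c,
$$
where $Y_r=\nabla Y\cdot x/|x|$. It is radial and $\|Y\|_\infty\le\|c\|_\infty$. Duhamel's formula gives
$$
\|\nabla Y(t)\|_\infty\le\|\nabla c\|_\infty+\frac{C}\delta\int_0^t\frac{\|\nabla Y(\tau)\|_\infty}{\sqrt{t-\tau}}\,d\tau ,
$$
with $C=C(N)$. Multiplying by $e^{-C_Nt/\delta^2}$, with $C_N$ large, and taking the supremum in $t$, we deduce $\|\nabla Y\|_\infty\le2e^{C_N/\delta}\|\nabla c\|_\infty$. Hence there exists $C_2=C_2(N,\rho,R)$ such that
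\begin{equation}\label{size}
|P_bc|+|\nabla P_bc|\le e^{C_2/\delta}\qquad\text{for all }c\in\cC\text{ and }|b|\le1/\delta .
\end{equation}
We also need the following stability property.

\medskip
\noindent(S) \emph{If $b_k\to b$ weakly-$*$ with $|b_k|\le1/\delta$, and $c_k\to c$ uniformly with $\nabla c_k$ uniformly bounded, then $P_{b_k}c_k\to P_bc$ locally uniformly in $\R^N\times[0,\delta]$, and the gradients converge locally uniformly in $\R^N\times(0,\delta]$.}
\medskip

Indeed, these functions solve heat equations with uniformly bounded right-hand sides, which gives compactness in the stated sense. Strong convergence of the gradients allows us to pass to the limit in the drift term, and the limit is identified by uniqueness.

\begin{lemma}\label{linear}
Let $\eps>0$. If $\delta$ is small enough, then for every measurable $b$ with $|b|\le\kappa/\delta$ there exists $c\in\cC$ such that $|P_b(g-c)|\le\eps$ on $\Gamma$.
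\end{lemma}

\begin{proof}
By (S) and the compactness of $\cC$, it is enough to consider $b\in C_c^\infty((0,\infty)\times(0,\delta))$. Let $\cT$ be the convex set of pairs $(\varphi_0,F)$ of radial functions such that
$$
\varphi_0\in C_c^\infty(\R^N),\qquad F\in C_c^\infty(\{|x|>R\}\times(0,\delta)),\qquad \|\varphi_0\|_1+\|F\|_1\le1 .
$$
For $c\in\cC$ and $Y=P_b(g-c)$, set
$$
\cJ(c;\varphi_0,F)=\int_{\R^N}Y(\delta)\,\varphi_0\,dx+\int_0^\delta\!\!\int_{\R^N}YF\,dx\,dt .
$$
Then $\sup_{\cT}\cJ=\sup_\Gamma|Y|$. By the minimax theorem, we only have to show that $\min_{\cC}\cJ\le\eps$ for each fixed $(\varphi_0,F)\in\cT$.

Put $\tilde b(r,s)=b(r,\delta-s)$, and let $\varphi$ be the smooth, radial and rapidly decaying solution of
$$
\varphi_s-\Delta\varphi-\dive\Big(\tilde b\,\frac x{|x|}\,\varphi\Big)=F(x,\delta-s),\qquad \varphi(0)=\varphi_0 .
$$
The homogeneous equation does not increase the $L^1$ norm, so $\|\varphi(s)\|_1\le1$. Since $F$ vanishes in $B_R$, the function $\Psi(r,s)=\int_{B_r}\varphi(x,s)\,dx$ is a solution in $\cR$ for the drift $\tilde b$, and $|\Psi|\le1$. By duality and an integration by parts in $r$,
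$$
\cJ=\int_{\R^N}(g-c)\,\varphi(\delta)\,dx=\int_0^{r_0}(c'-g')\,\Psi(r,\delta)\,dr .
$$
Choose $c\in\cC$ with $c'=-A\sign\Psi(\cdot,\delta)$ in $(0,\rho)$. Writing $Q=\int_0^\rho|\Psi(r,\delta)|\,dr$, we obtain
$$
\cJ\le-\big(A-\|g'\|_\infty\big)Q+R\,\|g'\|_\infty\max_{[\rho,r_0]}|\Psi(\cdot,\delta)| .
$$
Let $\delta$ be so small that $(A-\|g'\|_\infty)e^{-C_0/\delta}\ge R\|g'\|_\infty$. If $Q>e^{-C_0/\delta}$, then $\cJ\le0$. Otherwise Theorem \ref{small}, applied with an accuracy smaller than $\eps/(1+R\|g'\|_\infty)$, gives $\cJ\le\eps$. The required smallness of $\delta$ does not depend on $b$, $\varphi_0$ or $F$.
\end{proof}

\begin{theorem}\label{block}
Let $f:\R\to\R$ be continuous and satisfy $|f(\sigma)|\le\Lambda(|\sigma|)|\sigma|$, with $\Lambda$ as in \eqref{H}, and let $\eps>0$. For every sufficiently small $\delta$ there exist $c\in\cC$ and a radial solution of
$$
Y_t-\Delta Y+f(Y_r)=0\quad\text{in }\R^N\times(0,\delta),\qquad Y(0)=c,
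$$
such that
$$
|Y|+|\nabla Y|\le e^{C_2/\delta}\quad\text{in }\R^N\times(0,\delta],\qquad |Y-g|\le\eps\quad\text{on }\Gamma .
$$
\end{theorem}

\begin{proof}
Let $K=\Lambda(e^{C_2/\delta})$. By \eqref{H}, $K\delta\to0$ as $\delta\to0$, so we may assume $K\le\kappa/\delta$. Let $\cB$ be the set of $b\in L^\infty((0,\infty)\times(0,\delta))$ with $|b|\le K$. It is compact and metrizable in the weak-$*$ topology. To $(b,c)\in\cB\times\cC$, with $Y=P_bc$, we associate the set of all $(\hat b,\hat c)\in\cB\times\cC$ such that
$$
\hat b\,Y_r=f(Y_r)\quad\text{a.e.},\qquad |P_b(g-\hat c)|\le\frac\eps2\quad\text{on }\Gamma .
$$
This set is convex. It is nonempty for small $\delta$, because $|f(Y_r)|\le K|Y_r|$ by \eqref{size}, and because of Lemma \ref{linear}. By (S), the graph of this map is closed. Let $(b,c)$ be a fixed point. Then $Y=P_bc$ solves the nonlinear equation, satisfies \eqref{size}, and $|Y-P_bg|\le\eps/2$ on $\Gamma$. Finally, the maximum principle gives
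$$
|P_bg-g|\le\delta\big(\|\Delta g\|_\infty+K\|\nabla g\|_\infty\big),
$$
which is at most $\eps/2$ for small $\delta$.
\end{proof}

\section{Global controllability}\label{secglob}

\subsection{Approximate controllability}

We return to problem \eqref{eq} and collect the profiles which can be added to any state in an arbitrarily short time.

\begin{definition}
We denote by $\cA$ the set of $\phi\in X$ with the following property: for every $u_0\in X$ and $\eps>0$ there exist $\tau\in(0,\eps)$ and $v\in L^\infty(\omega\times(0,\tau))$ such that the solution of \eqref{eq} satisfies $\|u(\tau)-u_0-\phi\|_\infty<\eps$.
\end{definition}

The set $\cA$ is closed in $X$. By \eqref{contr}, it suffices to check the definition for $u_0\in C_c^\infty(\Om)$. Applying two controls in succession, we see that $\cA+\cA\subset\cA$. Consequently,
\begin{equation}\label{span}
\text{if $\cA$ contains all real multiples of a family, it contains its closed span.}
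\end{equation}
Moreover $C_c(\omega)\subset\cA$. Indeed, if $\phi\in C_c^\infty(\omega)$ and $u_0\in C_c^\infty(\Om)$, the function $u_0+t\phi/\tau$ solves \eqref{eq} on $(0,\tau)$ with $v=\phi/\tau$, up to an error bounded independently of $\tau$. By comparison, $\|u(\tau)-u_0-\phi\|_\infty\le C\tau$.

The next lemma shows that a smooth state is hardly affected by the solutions of Theorem \ref{block}, although these are exponentially large.

\begin{lemma}\label{frozen}
Let $u_0\in C_c^\infty(\Om)$, $C>0$ and $\eps>0$. The following holds for $\delta$ small enough. Let $U\in C(\overline\Om\times[0,\delta])$ satisfy $U_t-\Delta U+H(\nabla U)=v\mathbf 1_\omega$ in $\Om\times(0,\delta)$, with $v$ bounded, and assume that
$$
U(0)\in X,\qquad |\nabla U|\le e^{C/\delta},\qquad |U|\le\eps\ \text{ on }\partial\Om\times[0,\delta].
$$
Then the solution $u$ of \eqref{eq} with control $v$ and datum $u_0+U(0)$ satisfies
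$$
\|u(\delta)-u_0-U(\delta)\|_\infty\le2\eps .
$$
\end{lemma}

\begin{proof}
Let $L=\|\Delta u_0\|_\infty+\Lambda(e^{C/\delta}+\|\nabla u_0\|_\infty)\|\nabla u_0\|_\infty$. The functions $U+u_0\pm(\eps+Lt)$ are a supersolution and a subsolution of the problem solved by $u$. By \eqref{H}, $L\delta\to0$ as $\delta\to0$.
\end{proof}

We say that a ball $B\subset\Om$ is \emph{good} if $C_c(B)\subset\cA$.

\begin{lemma}\label{enlarge}
Assume \eqref{H} and $H(\xi)=h(|\xi|)$. If $z_0$ is the centre of a good ball, then $B_R(z_0)$ is good for every $R<\operatorname{dist}(z_0,\partial\Om)$.
\end{lemma}

\begin{proof}
Take $\rho<R$ so small that $B_{2\rho}(z_0)$ is good and $B_{R+\rho}(z_0)\subset\Om$. Let $\cG$ be the space of functions $G\in C^\infty(\R)$ which vanish in a neighbourhood of $[R^2,\infty)$.

{\bf Step 1.} We claim that $g(x)=G(|x-z|^2)$ belongs to $\cA$ whenever $G\in\cG$ and $|z-z_0|<\rho$. Let $u_0\in C_c^\infty(\Om)$ and $\eps>0$. Apply Theorem \ref{block}, with the origin moved to $z$ and $f(\sigma)=h(|\sigma|)$, to obtain $c$ and $Y$ for a small $\delta<\eps$. Since $|\nabla Y|=|Y_r|$, the function $Y$ solves the equation in \eqref{eq} with $v=0$. Since $B_R(z)\subset\Om$, we have $|Y|\le\eps$ on $\partial\Om\times[0,\delta]$. If $\delta$ is small enough, Lemma \ref{frozen} gives
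$$
\|S_\delta(u_0+c)-u_0-g\|_\infty\le3\eps .
$$
From now on $\delta$ and $c$ are fixed. The function $c$ is a uniform limit of elements of $C_c(B_{2\rho}(z_0))$, so $c\in\cA$. We first steer $u_0$ to within $\eps$ of $u_0+c$, in a time less than $\eps$, and then switch the control off for a time $\delta$. By \eqref{contr}, we arrive within $4\eps$ of $u_0+g$ in a time less than $2\eps$. This proves the claim.

{\bf Step 2.} Let $\mathcal V$ be the closed span in $X$ of the functions of Step 1. By \eqref{span}, $\mathcal V\subset\cA$. We may assume $z_0=0$. The map $z\mapsto G(|\cdot-z|^2)$ is smooth from $B_\rho$ to $X$ and takes its values in $\mathcal V$. Its derivatives at $z=0$ therefore belong to $\mathcal V$, that is, $\partial_x^\nu\big[G(|x|^2)\big]\in\mathcal V$ for every multi-index $\nu$. Now
$$
\partial_x^\nu\big[G(|x|^2)\big]=(2x)^\nu\,G^{(|\nu|)}(|x|^2)+\sum_{|\nu'|<|\nu|}x^{\nu'}G_{\nu'}(|x|^2),\qquad G_{\nu'}\in\cG ,
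$$
and differentiation maps $\cG$ onto itself, since $G$ is the derivative of $-\int_\cdot^\infty G$. By induction on the degree, $\mathcal V$ contains $P(x)G(|x|^2)$ for every polynomial $P$ and every $G\in\cG$.

Given $\phi\in C_c(B_R)$, choose $G\in\cG$ with $G(|x|^2)=1$ on the support of $\phi$, and polynomials $P_k$ converging to $\phi$ uniformly on $\overline B_R$. Then $P_k(x)G(|x|^2)\to\phi$ in $X$, and so $\phi\in\cA$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{approx}]
We first show that $\cA=X$. It is enough to prove that $C_c(\Om)\subset\cA$.

In case (i), the set of centres of good balls is open and contains $\omega$. By Lemma \ref{enlarge}, together with a point $z$ it contains the ball of centre $z$ and radius $\operatorname{dist}(z,\partial\Om)$. It is therefore closed in $\Om$, and by connectedness it coincides with $\Om$. A partition of unity gives $C_c(\Om)\subset\cA$.

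In case (ii) we use planar solutions. Take $\chi\in C_c^\infty(\Om)$ with $0\le\chi\le1$ and $\chi=1$ near $\Om\setminus\omega$. Given a unit vector $\mathbf e$, choose $a$ and $R$ such that $1<x\cdot\mathbf e+a<R-1$ on $\overline\Om$. Let $g\in C_c^\infty(-R,R)$ be even; its restriction to $[1,R-1]$ is an arbitrary smooth function. Apply Theorem \ref{block} in dimension one, with $\rho=1$ and $f(\sigma)=H(\sigma\mathbf e)$, and set
$$
U(x,t)=\chi(x)\,Y(x\cdot\mathbf e+a,t).
$$
Then $U(0)=0$, $U=0$ on $\partial\Om$, and $|\nabla U|\le e^{(C_2+1)/\delta}$ for small $\delta$. The function
$$
v=U_t-\Delta U+H(\nabla U)=H(\nabla U)-\chi H(Y_r\mathbf e)-2Y_r\,\mathbf e\cdot\nabla\chi-Y\Delta\chi
$$
is bounded and vanishes outside $\omega$. By Lemma \ref{frozen}, $\chi(x)g(x\cdot\mathbf e+a)\in\cA$. Trigonometric polynomials are dense in $C(\overline\Om)$, so \eqref{span} gives $\chi\phi\in\cA$ for every $\phi\in C_c(\Om)$. Since $(1-\chi)\phi\in C_c(\omega)$, we get $\phi\in\cA$.

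To conclude, take $\tau\in(0,T)$ such that $\|S_tu_1-u_1\|_\infty<\eps/2$ for $0\le t\le\tau$. We use no control until time $T-\tau$. Since $u_1-u(T-\tau)\in\cA$, we can then arrive within $\eps/2$ of $u_1$ before time $T$. We switch the control off for the remaining time, and \eqref{contr} yields $\|u(T)-u_1\|_\infty<\eps$.
\end{proof}

\subsection{Exact controllability to trajectories}

The last step is local and standard. We use the following linear result (see \cite[Section 3]{DFGZ}).

\begin{lemma}\label{null}
For every $t_0<T$ and $L>0$ there exists $C_*=C_*(\Om,\omega,T-t_0,L)$ with the following property. If $B$ is a measurable vector field with $|B|\le L$ and $w_0\in L^2(\Om)$, then there exists $v$ with $\|v\|_\infty\le C_*\|w_0\|_2$ such that the solution of
\begin{equation}\label{lin}
w_t-\Delta w+B\cdot\nabla w=v\mathbf 1_\omega\ \text{ in }\Om\times(t_0,T),\qquad w|_{\partial\Om}=0,\qquad w(t_0)=w_0,
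\end{equation}
satisfies $w(T)=0$.
\end{lemma}

\begin{proof}[Proof of Theorem \ref{main}]
Let $t_0=2T/3$ and $L=1+\Lambda\big(1+\|\nabla\bar u\|_{L^\infty(\Om\times(t_0,T))}\big)$. We apply Theorem \ref{approx} on $(0,T/3)$ with target $\bar u(T/3)$, and use no control on $(T/3,t_0)$. By \eqref{smooth}, the function $w_0=u(t_0)-\bar u(t_0)\in X$ can be made as small as we wish in $C^2(\overline\Om)$.

Let $\mathcal K$ be the set of pairs $(B,v)$ with $|B|\le L$ and $|v|\le C_*\|w_0\|_2$, with the weak-$*$ topology, and let $w[B,v]$ be the solution of \eqref{lin}. Fix $q>N+2$. The linear estimates give
$$
\|w[B,v]\|_{W^{2,1}_q(\Om\times(t_0,T))}\le C\|w_0\|_{C^2(\overline\Om)}\qquad\text{for all }(B,v)\in\mathcal K,
$$
with $C$ independent of $w_0$. By compact embedding and uniqueness, $w[B,v]$ and $\nabla w[B,v]$ depend continuously on $(B,v)\in\mathcal K$ in the uniform norm. We take $w_0$ so small that $|\nabla w[B,v]|\le1$ for all $(B,v)\in\mathcal K$.

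To $(B,v)\in\mathcal K$, with $w=w[B,v]$, we associate the set of $(\hat B,\hat v)\in\mathcal K$ such that
$$
\hat B\cdot\nabla w=H(\nabla\bar u+\nabla w)-H(\nabla\bar u)\quad\text{a.e.},\qquad w[B,\hat v](T)=0 .
$$
This set is convex, and it is nonempty by the choice of $L$ and Lemma \ref{null}. The graph is closed by the continuity just observed. At a fixed point, $u=\bar u+w$ solves the equation in \eqref{eq} on $(t_0,T)$ with control $v$, continues the solution constructed on $(0,t_0)$, and satisfies $u(T)=\bar u(T)$. Since $H(0)=0$, the choice $\bar u_0=0$ gives null controllability.
\end{proof}

\begin{remark}\label{sharp}
In \eqref{H}, $\log M$ cannot be replaced by any higher power of $\log M$. This is the waiting time phenomenon of \cite{PZ}, and we claim no novelty for it. We include a short proof, in which the equation is tested with a cut-off function and the diffusion is absorbed by the gradient term, as is done for superquadratic Hamiltonians in \cite[Lemma 3.1]{DP}.

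Let $H(\xi)=|\xi|\log^\alpha(e+|\xi|)$ with $\alpha>1$, and let $B_R(z)$ be compactly contained in $\Om\setminus\overline\omega$. Put $\vartheta=R^2-|x-z|^2$, and let $\eta=\exp(-\vartheta^{-m})$ in $B_R(z)$ and $\eta=0$ elsewhere, with $m>1/(\alpha-1)$. For $k,\sigma\ge0$ we have
$$
k\sigma-\sigma\log^\alpha(e+\sigma)\le k\exp(k^{1/\alpha}),
$$
because the left-hand side is nonpositive when $\sigma\ge\exp(k^{1/\alpha})$. We use this with $k=|\nabla\eta|/\eta\le C\vartheta^{-m-1}$. Whatever the control,
$$
\frac d{dt}\int_\Om u\,\eta\,dx=-\int_\Om\big(\nabla u\cdot\nabla\eta+H(\nabla u)\,\eta\big)\,dx\le\int_{B_R(z)}k\exp\big(k^{1/\alpha}-\vartheta^{-m}\big)\,dx .
$$
The last integral is a finite constant $C'$, since $(m+1)/\alpha<m$. Hence
$$
\int_\Om u(T)\,\eta\,dx\le\int_\Om u_0\,\eta\,dx+C'T,
$$
and the conclusions of Theorems \ref{main} and \ref{approx} fail for every $T>0$.
\end{remark}

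\begin{remark}\label{endpoint}
Apart from the well-posedness of \eqref{eq}, the growth condition in \eqref{H} was used only in Theorem \ref{block} and Lemma \ref{frozen}, both times in the form $\delta\,\Lambda(e^{C/\delta})\to0$. For $\alpha=1$ this quantity stays bounded but does not tend to zero, so an impulse may displace the state to which it is added by a fixed amount. The argument of Remark \ref{sharp} does not apply either. This is the only exponent in the scale \eqref{model} which remains undecided.
\end{remark}

\end{document}
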